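\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the boundary H\"older gradient estimates for the Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}\quad
We give a short proof of the theorem of Savin and Zhang that solutions of
$$\det D^2u=f\quad\text{in }\Omega,\qquad 0<\lambda\le f\le\Lambda,$$
are $C^{1,\beta}$ up to the boundary when $\Omega$ is uniformly convex and the boundary and the boundary values are $C^{2,\alpha}$. The proof uses quadratic barriers, convexity and Caffarelli's interior estimate. It needs no analysis of the shape of sections near the boundary. It also applies near a flat boundary with $C^{1,\alpha}$ data, where it removes the restrictions on $\alpha$.

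\section{Introduction}

This paper concerns convex Alexandrov solutions $u\in C(\overline\Omega)$ of
\begin{equation}\label{MA}
\left\{\begin{array}{rcll}
\det D^2u&=&f&\text{in }\Omega,\\
u&=&\varphi&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
with $\Omega\subset\mathbb R^n$ bounded and convex, $n\ge2$, and $0<\lambda\le f\le\Lambda$.

The interior $C^{1,\gamma}$ estimate for strictly convex solutions is due to Caffarelli \cite{C1,C2}. Boundary $C^{2,\alpha}$ estimates for H\"older continuous $f$ were proved in \cite{TW,S}. For $f$ as in \eqref{MA}, Savin and Zhang \cite{SZ} established the next two theorems, and showed that $C^2$ boundary values are not enough.

\begin{thm}\label{i1}
If $\Omega$ is uniformly convex at $z\in\partial\Omega$, and $\partial\Omega$ and $\varphi$ are pointwise $C^{2,\alpha}$ at $z$, then $u$ is pointwise $C^{1,\delta}$ at $z$, with $\delta=\delta(n,\alpha)>0$.
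\end{thm}

\begin{thm}\label{i2}
If $\Omega$ is uniformly convex, and $\partial\Omega$ and $\varphi$ are $C^{2,\alpha}$, then $u\in C^{1,\beta}(\overline\Omega)$, with $\beta=\beta(n,\lambda,\Lambda,\alpha)>0$.
\end{thm}

In \cite{SZ}, Theorem \ref{i1} comes from locating the centers of mass of boundary sections, with a case distinction on the tangential Hessian. The main result, Theorem \ref{i2}, then requires bounds for the diameter and the shortest axis of each maximal interior section. These take volume estimates, further case distinctions and a further barrier.

Caffarelli, Tang and Wang \cite{CTW} extended Theorem \ref{i2} to bounded doubling $f\ge0$. They also observed that regularity of the boundary data can replace strict convexity in the interior estimate. Building on their work, Han, Liu and Zhou \cite{HLZ} treated planar domains with degenerate curvature. They estimate tangential and normal derivatives separately, the latter by barriers in boundary caps. A recent version of the section argument for Theorem \ref{i1}, with $C^3$ data and more general equations, is in \cite[Section 2]{JLLS}.

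Our proof rests on two observations. First, comparison with one quadratic polynomial in the cap $\Omega\cap\{x_n<t\}$ produces a point at height $t$ where $u$ is within $Ct^{1+\sigma}$ of its tangent plane. Convexity along segments from this point gives Theorem \ref{i1}.

Second, to compare the supporting planes at two nearby points, we look at their \emph{average}. If the average comes close to $u$ at a boundary point, then so do both planes, and the pointwise estimate at that one point forces their slopes to be close. If it does not, it can be lifted to cut off an interior section containing both points, and Caffarelli's estimate applies. So the uniform pointwise estimate implies the global one in any bounded convex domain, with no further use of the hypotheses on $\partial\Omega$ and $\varphi$.

The same two observations handle the flat case considered in \cite{SZ}.

\begin{thm}\label{i3}
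Let $u$ be a Lipschitz solution in $\Omega=B_1^+$. If the values of $u$ on $\{x_n=0\}$ are $C^{1,\alpha}$ for some $\alpha>0$ and separate quadratically from their tangent planes, then $u$ is $C^{1,\beta}$ up to the boundary near $\{|x'|\le\frac12,\ x_n=0\}$.
\end{thm}

In \cite{SZ} this requires $\alpha>\max\{\frac15,1-\frac2n\}$, and its pointwise version requires $\alpha>\frac15$.

Several ingredients are borrowed. Contradicting the maximality of the normal slope with a quadratic barrier is an idea from \cite{S,SZ}. Lemma \ref{cone} is a form of the convex hull argument of \cite{SZ}. Lemma \ref{slope} adapts to boundary points a standard inequality for smooth convex functions, see \cite[Theorem 2.1.5]{N}.

Section \ref{s2} lists the classical facts we use and gives the quantitative statements. Sections \ref{s3} and \ref{s4} contain the whole proof of Theorems \ref{i1} and \ref{i2}. Sections \ref{s5} and \ref{s6} deal with the flat case.

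\section{Statement of main results}\label{s2}

We write $x=(x',x_n)$, $d(x)=\dist(x,\partial\Omega)$ and $\Omega_t=\Omega\cap\{x_n<t\}$. Balls in $\mathbb R^{n-1}$ are denoted by $B'_r$.

For $x\in\Omega$, $l_x$ is any supporting affine function of $u$ at $x$; differentiability is not assumed. For $z\in\partial\Omega$, as in \cite{SZ}, $l_z$ is the supporting affine function at $z$ with the largest slope along the inner normal, and $\nabla u(z):=\nabla l_z$. Thus, if $0\in\partial\Omega$ has inner normal $e_n$, the function $v=u-l_0$ satisfies
\begin{equation}\label{norm}
v(0)=0,\qquad \inf_\Omega\frac{v}{x_n}=0 .
\end{equation}

We use the comparison principle: if $v,w\in C(\overline D)$ are convex in a bounded convex domain $D$, $\det D^2v\le\det D^2w$ in $D$ and $v\ge w$ on $\partial D$, then $v\ge w$ in $D$. We also use John's lemma: every bounded convex domain has an affine image that lies between $B_1$ and $B_n$. Finally, we need the interior estimates of Alexandrov and Caffarelli.

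\begin{lem}[See \cite{C2} and {\cite[Chapters 2 and 4]{F}}]\label{caff}
Let $S$ be a convex domain with $B_1\subset S\subset B_n$. Let $w\in C(\overline S)$ be convex, with $\lambda\le\det D^2w\le\Lambda$ in $S$ and $w=0$ on $\partial S$. Then
$$|\min w|\ge c,\qquad |w|\le C\dist(\cdot,\partial S)^{1/n},\qquad
\|w\|_{C^{1,\gamma}(\{\dist(\cdot,\partial S)>\epsilon\})}\le C_\epsilon .$$
Here $\gamma\in(0,1)$ and $c,C>0$ depend only on $n,\lambda,\Lambda$, and $C_\epsilon$ depends also on $\epsilon>0$.
\end{lem}

In the four theorems below, $u\in C(\overline\Omega)$ is a convex solution of \eqref{MA} and $\alpha\in(0,1]$.

\begin{thm}\label{t1}
Suppose that $0\in\partial\Omega$, $\Omega\subset B_R(Re_n)$, and
$$|x_n-q(x')|\le M|x'|^{2+\alpha},\qquad|\varphi(x)-p(x')|\le M|x'|^{2+\alpha}\qquad\text{on }\partial\Omega\cap B_\rho,$$
for quadratic polynomials $p,q$ with $|\nabla p(0)|,\|D^2p\|,\|D^2q\|\le M$. Then $|\nabla l_0|\le C$ and
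$$0\le u-l_0\le C|x|^{1+\delta}\quad\text{in }\overline\Omega,\qquad
\delta=\min\Big\{\frac{\alpha}{2+\alpha},\frac1{n+1}\Big\},$$
where $C$ depends only on $n,\Lambda,\alpha,M,R,\rho$ and $\|\varphi\|_{L^\infty}$.
\end{thm}

We call $\Omega$ uniformly convex if it has an enclosing tangent ball of a fixed radius $R$ at every boundary point.

\begin{thm}\label{t2}
Suppose that $\Omega$ is uniformly convex and $\partial\Omega,\varphi\in C^{2,\alpha}$. Then $u\in C^1(\overline\Omega)$ and
$$[\nabla u]_{C^\beta(\overline\Omega)}\le C,\qquad\beta=\min\{\gamma/2,\ \delta^2/8\},$$
with $\gamma$ from Lemma \ref{caff} and $\delta$ from Theorem \ref{t1}. The constant $C$ depends only on $n,\lambda,\Lambda,\alpha,R$ and the $C^{2,\alpha}$ norms of $\partial\Omega$ and $\varphi$.
\end{thm}

\begin{thm}\label{t3}
Suppose that $\Omega=B_1^+$, $u(0)=0$, $\nabla u(0)=0$, and that for some $\mu,\rho>0$
$$\varphi(x',0)\le\mu^{-1}|x'|^{1+\alpha}\ \text{ in }B'_{1/2},\qquad
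\varphi\ge\mu|x|^2\ \text{ on }\partial B_1^+\cap\{x_n\le\rho\}.$$
Then, whenever $|x|\le c$ or $u(x)\le1$,
$$u(x)\le C|x|^{1+\alpha'},\qquad\alpha'=\frac{2\alpha}{n(1+\alpha)+2},$$
where $c,C$ depend only on $n,\Lambda,\alpha,\mu,\rho$.
\end{thm}

\begin{thm}\label{t4}
Suppose that $\Omega=B_1^+$, $u$ is $L$-Lipschitz, $\psi:=\varphi(\cdot,0)\in C^{1,\alpha}(B'_{3/4})$, and that for some $\mu>0$
$$\psi(x')-\psi(z')-\nabla\psi(z')\cdot(x'-z')\ge\mu|x'-z'|^2\qquad\text{for }z'\in B'_{3/4},\ x'\in B'_1 .$$
Then
$$[\nabla u]_{C^\beta(\overline G)}\le C,\qquad G=B'_{1/2}\times(0,c_0),\qquad\beta=\min\{\gamma/2,\ (\alpha')^2/8\},$$
where $c_0,C>0$ depend only on $n,\lambda,\Lambda,\alpha,\mu,L$ and $\|\psi\|_{C^{1,\alpha}(B'_{3/4})}$. If $n=2$, the estimate also holds in $\overline{B^+_{1/2}}$.
\end{thm}

The arXiv version of \cite{SZ} states the last estimate in $\overline{B^+_{1/2}}$ for all $n$, and proves it in a small half-ball $\overline{B^+_{c_0}}$. For $n\ge3$ it is necessary to stay close to the flat boundary, as the example at the end of Section \ref{s6} shows.

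In each proof, $c$ and $C$ are positive constants with the dependence allowed in the corresponding statement.

\section{Proof of Theorem \ref{t1}}\label{s3}

In the next two lemmas, $\Omega\subset\{x_n>0\}$ is any bounded convex domain with $0\in\partial\Omega$, and $v\in C(\overline\Omega)$ is a convex function satisfying \eqref{norm}. In particular $v\ge0$.

\begin{lem}\label{cap}
If $\det D^2v\le\Lambda$, then for each $t>0$ there is $y\in\partial(\Omega_t)$ with
$$v(y)<(\Lambda t)^{1/n}\big(|y'|^2+y_n\big).$$
\end{lem}

\begin{proof}
The polynomial
$$w=\tfrac12(\Lambda t)^{1/n}\Big(|x'|^2+\frac{x_n^2}{t}+x_n\Big)$$
has $\det D^2w=\Lambda$. If there is no such $y$, then $v\ge w$ on $\partial(\Omega_t)$, and so $v\ge w\ge\frac12(\Lambda t)^{1/n}x_n$ in $\Omega_t$. Since $v/x_n$ is nondecreasing along rays from $0$, we get $v/x_n\ge\frac12(\Lambda t)^{1/n}$ in all of $\Omega$. This contradicts \eqref{norm}.
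\end{proof}

\begin{lem}\label{cone}
Let $a,\sigma\in(0,1]$. Suppose that $v(z)\le C|z|^{1+a}$ on $\partial\Omega\cap B_c$, and that for each $t\in(0,c]$ there is $y\in\overline\Omega$ with
\begin{equation}\label{good}
y_n=t,\qquad|y|\le C\sqrt t,\qquad v(y)\le Ct^{1+\sigma}.
\end{equation}
Then $v(x)\le C'|x|^{1+\delta}$ in $\overline\Omega\cap B_{c'}$, where $\delta=\frac{2a\sigma}{1+a+2\sigma}$ and $c',C'$ depend only on $a,\sigma,c,C$.
\end{lem}

\begin{proof}
Let $r=|x|>0$ be small and put $t=r^{\delta/\sigma}$. Since $\delta<\sigma$, we have $2r\le t\le c$. Take $y$ as in \eqref{good}, and let $z\in\partial\Omega$ be the last point of $\overline\Omega$ on the ray from $y$ through $x$. Write $x=\theta y+(1-\theta)z$. From $z_n\ge0$ we get $\theta\le r/t\le\frac12$. Hence
$$|z|\le2(r+\theta|y|)\le C'r/\sqrt t\le C'\sqrt r<c .$$
By convexity and the choice of $t$,
\[
v(x)\le\theta v(y)+v(z)\le C'\big(rt^\sigma+(r/\sqrt t)^{1+a}\big)=2C'r^{1+\delta}.\qedhere
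\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
After subtracting an affine function of $x'$ from $u$, we may assume that $p$ is a quadratic form. The tangent plane of $\partial\Omega$ at $0$ is $\{x_n=0\}$, so $q$ is a quadratic form too. The only point of $\partial\Omega\cap B_\rho$ with $x'=0$ is the origin, so $te_n\in\Omega$ for $0<t<\rho$. The inclusion $\Omega\subset B_R(Re_n)$ gives
\begin{equation}\label{ball}
|x|^2\le2Rx_n\quad\text{in }\overline\Omega,
\end{equation}
and therefore $q(e)\ge1/(2R)$ for unit vectors $e\in\mathbb R^{n-1}$.

Let $0\ne x\in\partial\Omega\cap B_\rho$ and $e=x'/|x'|$. Since $p(x')=\frac{p(e)}{q(e)}q(x')$, the hypotheses and \eqref{ball} give
\begin{equation}\label{ratio}
\Big|\frac{\varphi(x)}{x_n}-\frac{p(e)}{q(e)}\Big|\le C\frac{|x'|^{2+\alpha}}{x_n}\le Cx_n^{\alpha/2}.
\end{equation}
Outside $B_\rho$ we have $x_n\ge c$, so $|\varphi|\le Cx_n$ on all of $\partial\Omega$. By comparison,
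$$u\ge\tfrac12\Lambda^{1/n}(|x|^2-2Rx_n)-Cx_n\quad\text{in }\Omega.$$
Hence $b:=\inf_\Omega u/x_n$ satisfies $|b|\le C$, and $l_0=bx_n$. The function $v=u-l_0$ satisfies \eqref{norm} and $v\le Cx_n$ on $\partial\Omega$. In particular $v\le C$ in $\Omega$, and $v\le C|x|^2$ on $\partial\Omega\cap B_\rho$.

We now check \eqref{good} with $\sigma=\min\{\frac\alpha2,\frac1n\}$. Let $t<\rho$ be so small that $\overline{\Omega_t}\subset B_\rho$. Lemma \ref{cap} and \eqref{ball} give $\bar y\in\partial(\Omega_t)$ with
$$0\le v(\bar y)<Ct^{1/n}\bar y_n .$$
If $\bar y_n=t$, take $y=\bar y$. Otherwise $\bar y\in\partial\Omega\setminus\{0\}$, and we let $y$ be the point where the horizontal ray from $te_n$ in the direction $\bar y'$ meets $\partial\Omega$. Then \eqref{ratio} holds at $y$ and at $\bar y$ with the same $e$, so
$$\frac{v(y)}{t}\le\frac{v(\bar y)}{\bar y_n}+Ct^{\alpha/2}\le Ct^\sigma .$$
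In both cases $|y|\le C\sqrt t$ by \eqref{ball}. Lemma \ref{cone} with $a=1$ gives the estimate near $0$, with $\delta=\sigma/(1+\sigma)$. Away from $0$ it follows from $v\le C$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

By Theorem \ref{t1} there is a constant $K$ such that, for every $z\in\partial\Omega$, we have $|\nabla l_z|\le K$ and
\begin{equation}\label{H}
0\le(u-l_z)(\xi)\le K|\xi-z|^{1+\delta}\qquad\text{for all }\xi\in\overline\Omega .
\end{equation}
It follows that $u$ is $K$-Lipschitz. Indeed, follow the ray from $x\in\Omega$ in the direction $e$ of $\nabla l_x$ until it meets $\partial\Omega$ at $z$. By \eqref{H} the slope of $u$ along the ray at $z$ is $\nabla l_z\cdot e$, so $|\nabla l_x|\le K$ by convexity.

\medskip
\noindent{\bf Step 1.} A supporting plane that is close to $u$ at $z$ has slope close to $\nabla l_z$.

\begin{lem}\label{slope}
If \eqref{H} holds at $z\in\partial\Omega$, then for all $x\in\Omega$ and $s\in(0,1]$,
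$$d(x)\,|\nabla l_x-\nabla l_z|\le\frac{1-s}{s}\,(u-l_x)(z)+4Ks^\delta|x-z|^{1+\delta}.$$
\end{lem}

\begin{proof}
The affine function $g=l_x-l_z$ satisfies $g(x)\ge0$. So there is $\xi\in\overline{B_{d(x)}(x)}$ with $g(\xi)\ge d(x)|\nabla g|$, and $|\xi-z|\le2|x-z|$. Since $g\le u-l_z$, \eqref{H} gives
$$(1-s)g(z)+sg(\xi)=g\big(z+s(\xi-z)\big)\le K\big(2s|x-z|\big)^{1+\delta}.$$
Now use $g(z)=-(u-l_x)(z)$ and divide by $s$.
\end{proof}

\noindent{\bf Step 2.} We rescale the interior estimate.

\begin{lem}\label{int}
Let $h>0$, and let $v$ be convex and $L$-Lipschitz in $\overline\Omega$, with $\lambda\le\det D^2v\le\Lambda$. Suppose that $v\ge0$ on $\partial\Omega$, $v\ge-h$ in $\Omega$, and $v(x),v(y)\le-h/2$. Then $v$ is differentiable at $x$ and $y$, and
$$|\nabla v(x)-\nabla v(y)|\le C(n,\lambda,\Lambda)\,L^{1+\gamma}\big(|x-y|/h\big)^\gamma .$$
\end{lem}

\begin{proof}
The set $S=\{v<0\}\subset\Omega$ is open and convex, and $v=0$ on $\partial S$. Hence $S\supset B_{h/(2L)}(x)$. Choose an affine map $T$, with linear part $A$, such that $B_1\subset TS\subset B_n$. Then $\|A\|\le2nL/h$.

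Lemma \ref{caff} applies to $w=k^{-1}v\circ T^{-1}$, where $k=|\det A|^{-2/n}$. Its first estimate gives $k\le Ch$, so $w\le-c$ at $Tx$ and $Ty$. By the second, these points are at distance at least $c$ from $\partial(TS)$. The third then gives
$$|\nabla v(x)-\nabla v(y)|\le Ck\|A\|^{1+\gamma}|x-y|^\gamma,$$
and the lemma follows.
\end{proof}

\noindent{\bf Step 3.} We prove that, for distinct $x,y\in\Omega$ and any choice of $l_x,l_y$,
\begin{equation}\label{goal}
|\nabla l_x-\nabla l_y|\le Cr^\beta,\qquad r=|x-y|.
\end{equation}
Since $u$ is Lipschitz, we may assume that $r$ is small. Set
$$l=\tfrac12(l_x+l_y),\qquad h=r^{1/2},\qquad\tau=r^{\delta/8}.$$

\noindent{\bf Case 1.} $\min\{d(x),d(y)\}\le\tau$.

Let $\bar x,\bar y$ be boundary points nearest to $x,y$. Fix a ball $B_c(x^*)\subset\Omega$ and put $\xi=(1-\tau)x+\tau x^*$. Then $d(\xi)\ge c\tau$, and the points $x,\bar x,\xi,\bar y,y$ are within $C\tau$ of each other. By Lemma \ref{slope} with $s=1$, consecutive vectors in the list
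$$\nabla l_x,\quad\nabla l_{\bar x},\quad\nabla l_\xi,\quad\nabla l_{\bar y},\quad\nabla l_y$$
differ by at most $C\tau^\delta=Cr^{\delta^2/8}$.

\smallskip
\noindent{\bf Case 2.} $d(x),d(y)>\tau$, and $(u-l)(z)<h$ for some $z\in\partial\Omega$.

The numbers $(u-l_x)(z)$ and $(u-l_y)(z)$ are nonnegative and their average is less than $h$. So both are less than $2h$. Lemma \ref{slope} with $s=r^{1/4}$ gives
$$|\nabla l_x-\nabla l_z|+|\nabla l_y-\nabla l_z|\le\frac C\tau\big(r^{1/4}+r^{\delta/4}\big)\le Cr^{\delta/8}.$$

\noindent{\bf Case 3.} $u-l\ge h$ on $\partial\Omega$.

For small $r$ we have
\begin{equation}\label{deep}
(u-l)(x)=\tfrac12(u-l_y)(x)\le Kr\le h/4,
\end{equation}
and the same bound holds at $y$. So Lemma \ref{int} applies to $v=u-l-h$ with $L=2K$, and gives $|\nabla l_x-\nabla l_y|\le Cr^{\gamma/2}$.

\smallskip
This proves \eqref{goal}. Letting $y\to x$ shows that $l_x$ is unique. Hence $u$ is differentiable in $\Omega$, and $\nabla u$ extends to $\overline\Omega$ with the stated bound. \qed

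\medskip
\noindent{\bf Remark.} The lower bound $f\ge\lambda$ was used only through Lemma \ref{caff}. If $0\le f\le\Lambda$ is doubling on convex sets, the estimates of that lemma hold for $w/|\min w|$, with constants depending on $n$ and the doubling constant \cite{C2}. Taking $k=|\min v|$ in Lemma \ref{int}, the same proof gives the extension of Theorem \ref{t2} obtained in \cite{CTW}.

\section{Proof of Theorem \ref{t3}}\label{s5}

Here $u$ itself satisfies \eqref{norm}. The polynomial
$$w=\mu|x'|^2+\Lambda\mu^{1-n}(x_n^2-x_n)-\mu x_n/\rho$$
has $\det D^2w\ge\Lambda$. In $\overline{B_1^+}$ we have $w\le\mu|x'|^2$, and $w\le0$ where $x_n=\rho$. Thus $w\le u$ on $\partial(\Omega_\rho)$, and comparison gives
$$u\ge\mu|x'|^2-Cx_n\quad\text{in }\overline{\Omega_\rho}.$$
For small $t$, the point $y\in\partial(\Omega_t)$ given by Lemma \ref{cap} therefore satisfies
$$\mu|y'|^2-Cy_n\le u(y)<(\Lambda t)^{1/n}\big(|y'|^2+y_n\big)\le\tfrac\mu2\big(|y'|^2+y_n\big).$$
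It follows that $|y'|^2<Cy_n\le Ct$. So $y_n>0$ and $|y|\le C\sqrt t<1$, which means that $y\notin\partial B_1^+$. Hence $y_n=t$, and \eqref{good} holds with $\sigma=1/n$.

Lemma \ref{cone} with $a=\alpha$ gives the estimate for $|x|\le c$. If $|x|\ge c$ and $u(x)\le1$, it holds after enlarging $C$. \qed

\section{Proof of Theorem \ref{t4}}\label{s6}

We localize the argument of Section \ref{s4}. Let $\Gamma=\{(z',0):|z'|\le\frac58\}$ and $\delta=\alpha'$.

\medskip
\noindent{\bf Step 1.} We show that \eqref{H} holds at each $z\in\Gamma$.

Let $P(\xi)=\psi(z')+\nabla\psi(z')\cdot(\xi'-z')$. The hypotheses give $u-P\ge\mu|\xi'-z'|^2-L\xi_n$, while $u-P\le L\xi_n$ when $\xi'=z'$. Hence $l_z=P+b\xi_n$ with $|b|\le L$, and
\begin{equation}\label{sep}
(u-l_z)(\xi)\ge\mu|\xi'-z'|^2-2L\xi_n\qquad\text{in }\overline{B_1^+}.
\end{equation}
The function $64(u-l_z)(z+\xi/8)$ solves an equation of the form \eqref{MA} in $B_1^+$ and is at least $\mu|\xi'|^2-16L\xi_n$. It thus satisfies the hypotheses of Theorem \ref{t3}, with a smaller $\mu$ and a small $\rho$. This gives \eqref{H} near $z$, and the Lipschitz bound gives it elsewhere. We take $K\ge L$.

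\medskip
\noindent{\bf Step 2.} We show that, if $c_0$ is small, then for all $x\in G$
\begin{equation}\label{side}
u-l_x\ge\mu/128\qquad\text{on }(\partial B_1^+\setminus\Gamma)\cap\{\xi_n\le4c_0\}.
\end{equation}

The boundary point nearest to $x$ is $\bar x=(x',0)\in\Gamma$. Lemma \ref{slope} with $s=1$ gives $|\nabla l_x-\nabla l_{\bar x}|\le4Kc_0^\delta$. Since $l_x(\bar x)\le l_{\bar x}(\bar x)$, we get $l_x\le l_{\bar x}+8Kc_0^\delta$ in $\overline{B_1^+}$. On the set in \eqref{side} we have $|\xi'-x'|\ge\frac18$, so \eqref{sep} at $\bar x$ yields
$$u-l_x\ge\mu/64-8Lc_0-8Kc_0^\delta\ge\mu/128 .$$

\noindent{\bf Step 3.} We prove \eqref{goal} for $x,y\in G$ with $r$ small, keeping the notation $l,h,\tau$.

Case 1 is as before, with $\xi=x+\tau e_n$. Case 2 is as before provided $z\in\Gamma$. In the remaining case $u-l\ge h$ on $\Gamma$, and by \eqref{side} this holds on all of $\partial B_1^+\cap\{\xi_n\le4c_0\}$. Then
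$$v=u-l-h+\frac{h}{4c_0}\,\xi_n$$
is nonnegative on $\partial B_1^+$, is at least $-h$, and is $(2L+1)$-Lipschitz. By \eqref{deep}, $v\le-h/2$ at $x$ and $y$. Lemma \ref{int} now gives \eqref{goal}, and with it the estimate in $\overline G$.

Finally, let $n=2$. If $x,y\in B_{1/2}^+$ are close and not both in $G$, then $d(x),d(y)\ge c_0/2$. In the plane, solutions of $\lambda\le\det D^2u\le\Lambda$ are strictly convex \cite{A,F}. The $L$-Lipschitz solutions form a compact family up to constants, so $u-l_x\ge c$ and $u-l_y\ge c$ on $\partial B_1^+$. For small $r$, Case 3 of Section \ref{s4} therefore applies. \qed

\medskip
\noindent{\bf Example.} For $n\ge3$, the set $G$ cannot be replaced by $B_{1/2}^+$. We use the known Lipschitz variant of Pogorelov's singular solution (see \cite{C3} and \cite[Section 4.4]{M}), with its singular line parallel to the flat boundary. Let
$$u=\varrho+\varrho^m(6+x_1^2),\qquad m=\tfrac n2,\qquad\varrho=\big|(x_2,\dots,x_{n-1},x_n-\tfrac14)\big|.$$
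For $\varrho>0$ and $|x_1|\le1$ we have $u_\varrho>0$, $u_{11}>0$, and
$$\det D^2u=\Big(\frac{u_\varrho}{\varrho}\Big)^{n-2}\big(u_{11}u_{\varrho\varrho}-u_{1\varrho}^2\big)
=n\,u_\varrho^{\,n-2}\big[6(m-1)-(m+1)x_1^2\big].$$
The bracket is at least $\frac12$, and $1\le u_\varrho\le C(n)$ in $B_1^+$. So $D^2u>0$ off the line $\{\varrho=0\}$, and $u$ is convex by continuity. The supporting slopes on that line are orthogonal to $e_1$, so the line carries no Monge-Amp\`ere measure.

Thus $u$ is a Lipschitz solution of \eqref{MA} in $B_1^+$. It is smooth and uniformly convex near $\{x_n=0\}$, so it satisfies the hypotheses of Theorem \ref{t4}. But it is not differentiable at $\frac14e_n\in B_{1/2}^+$.

\end{document}
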